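\documentclass[11pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\numberwithin{equation}{section}
\def\leqst{\leq_{\mathrm{st}}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\begin{document}
\title{Sharp stochastic comparison of heterogeneous\\ and homogeneous samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare $n$ independent observations having arbitrary distributions with $n$ i.i.d.\ observations from the average distribution. The events considered are those given by an M-convex set of cell counts. They include every one- or two-sided band for the empirical distribution function. If such an event fails with probability $\alpha$ for the i.i.d.\ sample, and $\alpha$ is below an absolute constant, then it fails with probability at most $n(1-(1-\alpha)^{1/n})\leq-\log(1-\alpha)$ for the heterogeneous sample. The bound is attained for every $n$ and every such $\alpha$. We also prove the bound $\alpha+3\alpha^{3/2}$ on the explicit range $\alpha\leq1/20$. As a consequence, the constant $2e$ in the Dvoretzky--Kiefer--Wolfowitz inequality for non-identical distributions becomes $2+o(1)$ in the tail. For symmetric statistics, such as the number of empty boxes or a rounded Kuiper statistic, the two samples are stochastically ordered.

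The proofs use two methods: (i) the capacity of Lorentzian polynomials, and (ii) removing one variable at a time and determining the structure of the samples for which this cannot be done without loss.
\end{abstract}

\section{Introduction}
\subsection{Multinomial Convolutions}
For distributions on $\R$, write $P\leqst Q$ if every half-line $[x,\infty)$ has at most as much mass under $P$ as under $Q$. Klenke and Mattner \cite{KM} showed that the two extreme tails decide this order for many pairs of classical discrete distributions. They also discuss the case where one distribution is a binomial distribution $b_{n,p}$ and the other is a Bernoulli convolution, the law of the number $S$ of successes in $n$ independent trials with unequal success probabilities.

Two different distributions with the same mean are never stochastically ordered. In that situation the basic comparison is due to Hoeffding \cite{Hoeffding}: if $\E[S]=np$, and $l\leq np\leq r$ for integers $l$ and $r$, then
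\begin{equation}\label{EHoeff}
\P[l\leq S\leq r]\;\geq\; b_{n,p}(\{l,\ldots,r\}).
\end{equation}
This controls a single count. A goodness-of-fit test, a confidence band or an occupancy problem involves many counts at once. Our aim is to find out how much heterogeneity can cost in that case.

Let $P_1,\ldots,P_n$ be distributions on $\{1,\ldots,d\}$, with average $\bar P=(P_1+\ldots+P_n)/n$. Draw one observation from each $P_i$, independently, and count the observations in each of the $d$ cells. The count vector lies in
$$\Delta=\{k\in\N_0^d:\,k_1+\ldots+k_d=n\},$$
and we call its law the \emph{multinomial convolution} $MC_{P_1,\ldots,P_n}$. The multinomial distribution with the same mean is $M_{n,\bar P}=MC_{\bar P,\ldots,\bar P}$. For $G\subset\Delta$, put
\begin{equation}\label{Eab}
\alpha=1-M_{n,\bar P}(G)\qquad\mbox{and}\qquad\beta=1-MC_{P_1,\ldots,P_n}(G).
\end{equation}
If $G$ is the acceptance region of a test, then $\alpha$ is its nominal level and $\beta$ is its actual level under heterogeneity.

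\subsection{M-Convex Sets}\label{S1.2}
The role of the intervals in \eqref{EHoeff} is played by the following sets (see \cite{Murota}). Let $e_1,\ldots,e_d$ be the unit vectors. A nonempty set $G\subset\Delta$ is \emph{M-convex} if for all $k,k'\in G$ and all $i$ with $k_i>k_i'$, there is a $j$ with $k_j<k_j'$ and $k-e_i+e_j\in G$. In Section~\ref{S4} we check that the following sets are M-convex whenever they are nonempty.
\begin{itemize}
\item[(i)] \emph{Bands:} $\{k\in\Delta:\,l_i\leq k_1+\ldots+k_i\leq r_i\mbox{ for all }i\}$, for arbitrary bounds $l_i,r_i$.
\item[(ii)] \emph{Boxes:} $\{k\in\Delta:\,l_i\leq k_i\leq r_i\mbox{ for all }i\}$.
\item[(iii)] \emph{Rank conditions:} the set of $k\in\Delta$ whose support has rank at least $r$ in a given matroid on $\{1,\ldots,d\}$.
\item[(iv)] \emph{Cyclic bands:} for $d=n$, the set of $k\in\Delta$ for which the numbers $k_1+\ldots+k_i-i$, $1\leq i\leq n$, have range at most $r$.
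\end{itemize}

\subsection{Main Result}
Define
$$\Psi_n(\alpha)=n\big(1-(1-\alpha)^{1/n}\big).$$
This function increases in $\alpha$ and in $n$. It satisfies $\Psi_n'\geq1$ and
\begin{equation}\label{EPsi}
\alpha+\Big(1-\frac1n\Big)\frac{\alpha^2}2\;\leq\;\Psi_n(\alpha)\;\leq\;-\log(1-\alpha).
\end{equation}

\begin{theorem}\label{T1}
There is an absolute constant $\alpha_0>0$ such that the following holds for all $n,d\in\N$, all $P_1,\ldots,P_n$ and all M-convex sets $G\subset\Delta$, with $\alpha$ and $\beta$ as in \eqref{Eab}.

\textbf{(a) Sharp bound. } If $\alpha\leq\alpha_0$, then $\beta\leq\Psi_n(\alpha)$.

\textbf{(b) Explicit bound. } If $\alpha\leq1/20$, then $\beta\leq\alpha+3\alpha^{3/2}$.

\textbf{(c) Centred sets. } If $\alpha<1$ and $M_{n,\bar P}(\,\cdot\mid G)$ has mean $n\bar P$, then $\beta\leq\alpha$.
\end{theorem}

Part (a) is the main result, and it cannot be improved. Take $d=2$ and $G=\{k:\,k_1=0\}$, and let $P_1(\{1\})=t$ and $P_i(\{1\})=0$ for $i\geq2$. Then $\beta=t$ and $\alpha=1-(1-t/n)^n$, so that $\beta=\Psi_n(\alpha)$. Thus the worst event, for any number of cells, concerns the extreme tail of a single count. Indeed, the inequality in (a) can be written as $b_{n,\beta/n}(\{0\})\geq b_{1,\alpha}(\{0\})$, which has the form of the left tail condition of \cite{KM}.

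Some restriction on $\alpha$ is necessary. Let $n$ be even, let half of the observations lie surely in cell $1$ and the others surely in cell $2$, and take $G=\{k:\,k_1<n/2\}$. Then $\beta=1$, while $\alpha\to1/2$ as $n\to\infty$. Hence $\alpha_0\leq1/2$. Our proof is by contradiction and gives no numerical value for $\alpha_0$. This is the reason for including (b).

\begin{corollary}\label{C2}
Let $X_1,\ldots,X_n$ be independent real random variables with average distribution function $\bar F$, order statistics $X_{(1)}\leq\ldots\leq X_{(n)}$ and empirical distribution function $F_n$. Let $I_1,\ldots,I_n$ be intervals, let
$$\beta=\P[X_{(i)}\notin I_i\mbox{ for some }i],$$
and let $\alpha$ be the same probability for an i.i.d.\ sample from $\bar F$. Then (a) and (b) of Theorem~\ref{T1} hold. In particular, for $t>0$ and $\eta=2e^{-2nt^2}$,
\begin{equation}\label{EDKW}
\P\Big[\sup_x|F_n(x)-\bar F(x)|>t\Big]\leq
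\begin{cases}-\log(1-\eta)&\mbox{if }\eta\leq\alpha_0,\\ \eta+3\eta^{3/2}&\mbox{if }\eta\leq1/20.\end{cases}
\end{equation}
\end{corollary}

The first statement covers the weighted Kolmogorov--Smirnov tests and the tests of Berk--Jones and Simes. At small levels, the single correction $\alpha\mapsto-\log(1-\alpha)$ makes all of them valid as tests about the average distribution of an arbitrary independent sample.

\begin{corollary}\label{C3}
Let $\bar P$ be uniform. Let $T:\Delta\to\R$ be invariant under a transitive group of permutations of the cells, and assume that its nonempty sublevel sets are M-convex. Then
$$MC_{P_1,\ldots,P_n}\circ T^{-1}\;\leqst\;M_{n,\bar P}\circ T^{-1}.$$
\end{corollary}

Examples are the number of empty boxes and the maximal load when $n$ balls are thrown into $d$ boxes, and the number of components of a multigraph with $n$ independent random edges. Another is the rounded Kuiper statistic $\lfloor nD^+\rfloor+\lfloor nD^-\rfloor$, where $D^\pm=\sup_x\pm(F_n(x)-\bar F(x))$ and $\bar F$ is continuous. Each of these is stochastically largest for identically distributed observations.

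\medskip
\textbf{Method 1} regards $1-\beta$ as a coefficient of a Lorentzian polynomial \cite{BH} and applies the capacity inequality of Gurvits \cite{Gurvits}. Part (c) is a direct consequence of these two works. In general the method bounds $\beta-\alpha$ by the squared length of a gradient, which gives (b). It cannot give (a) alone, because this length may be much larger than $\alpha$.

\textbf{Method 2} compares the i.i.d.\ sample with the sample in which one observation has law $P_j$ and the others are i.i.d.\ from the average of the remaining laws. If this does not increase the failure probability for some $j$, then induction applies. Otherwise we show that the failure probability is almost affine in the mixing weights, and that a counterexample to (a) would be close to the extremal example above. A local estimate near that example completes the proof.

\subsection{Organization of the Paper}
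Section~\ref{S1.5} describes earlier work. Method~1 is developed in Section~\ref{S2} and Method~2 in Section~\ref{S3}. The examples and the corollaries are treated in Section~\ref{S4}.

\subsection{A Review on Heterogeneous Samples}\label{S1.5}
For two cells the comparison is well understood through \cite{Hoeffding}. Building on it, Mattner and Tasto \cite{MT} determined the optimal one-sided confidence bounds for an average success probability. At the usual levels, the lower bound differs from the binomial one only when exactly one success is observed. That exception is our extremal example.

Proschan and Sethuraman \cite{PS} obtained a stochastic ordering of the whole vector of order statistics when the hazard functions are proportional. There the homogeneous sample has the average hazard function rather than the average distribution. For the number of occupied boxes, \cite[Section 4]{KM} and \cite{WY} compare different distributions of the balls, but within each experiment the balls are identically distributed.

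For arbitrary $P_1,\ldots,P_n$, the closest results that we know concern particular bands. Bretagnolle \cite{Bretagnolle} (see also \cite[Chapter 25]{SW}) compared expectations of convex functions of Kolmogorov--Smirnov statistics. Together with Massart's inequality \cite{Massart}, this bounds the left hand side of \eqref{EDKW} by $e\eta$ for all $t$. Barber and Samworth \cite{BS} studied independent $p$-values that are valid only on average. When all hypotheses are true, they bound the rejection probability of the Benjamini--Hochberg procedure, that is, of Simes' test, by $\alpha+2\alpha^2$. For that band their bound is better than Theorem~\ref{T1}(b). Theorem~\ref{T1}(a) improves on it for small $\alpha$ and applies to all bands.

\section{Method 1: Capacity}\label{S2}
\subsection{Lorentzian Systems}
We view vectors in $\R^n$ as signed measures on the set $\{1,\ldots,n\}$ of \emph{types}. Let $\delta_j$ be the point masses, $u$ the uniform distribution and $|\cdot|$ the Euclidean norm. A vector is \emph{centred} if its entries sum to zero. Inside a multilinear form, $w^k$ stands for $k$ arguments equal to $w$.

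\begin{definition}
A \emph{system of size $n$} is a symmetric $n$-linear form $p$ on $\R^n$ such that all values $p(\delta_{x_1},\ldots,\delta_{x_n})$ lie in $[0,1]$ and the polynomial $w\mapsto p(w^n)$ is Lorentzian in the sense of \cite{BH}. Let $q$ be the $n$-linear form that equals $1-p$ on probability vectors. We put
$$\alpha=q(u^n),\qquad\beta=q(\delta_1,\ldots,\delta_n),\qquad m_j=q(\delta_j-u,u^{n-1}),$$
and call $\alpha$ the \emph{level} and $m$ the \emph{gradient} of the system.
\end{definition}

Note that $q=-p$ as soon as one argument is centred. The vector $m$ is centred, and $q(c,u^{n-1})=\langle m,c\rangle$ for centred $c$.

By \cite[Theorem 3.10]{BH}, the polynomial $\sum_{k\in G}z^k/k!$ is Lorentzian if $G$ is M-convex. Linear substitutions with nonnegative coefficients, and derivatives in nonnegative directions, preserve the Lorentzian property \cite[Theorem 2.10, Corollary 2.11]{BH}. In the situation of Theorem~\ref{T1}, set
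\begin{equation}\label{Esys}
p(\delta_{x_1},\ldots,\delta_{x_n})=MC_{P_{x_1},\ldots,P_{x_n}}(G).
\end{equation}
Then $p(w^n)=n!\sum_{k\in G}z^k/k!$ with $z=\sum_jw_jP_j$. Hence $p$ is a system, and its $\alpha$ and $\beta$ are those of \eqref{Eab}. We prove (a) and (b) for all systems.

Only the following four facts about systems will be used.
\begin{itemize}
\item[(L1)] Fix $n-2$ arguments of $p$ as probability vectors, and call the resulting bilinear form $g$. It has at most one positive eigenvalue. Hence $g(w,w)g(\nu,\nu)\leq g(w,\nu)^2$ for all probability vectors $w$ and all $\nu\in\R^n$.
\item[(L2)] For a probability vector $w$, the sequence $p(\delta_j^k,w^{n-k})$, $0\leq k\leq n$, is log-concave and has no internal zeros \cite[Example 2.26]{BH}.
\item[(L3)] The form $p(\delta_j,\,\cdot\,)$, restricted to the types other than $j$, is a system of size $n-1$ with the same $\beta$. We say that it arises by \emph{removing $j$}.
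\item[(L4)] We have $1-\beta\geq\inf_{w\in(0,\infty)^n}p(w^n)/\prod_j(nw_j)$.
\end{itemize}
Facts (L1) and (L3) follow from the closure properties above. Fact (L4) is the inequality $\partial_1\cdots\partial_nf\geq n!\,n^{-n}\inf f(w)/\prod_jw_j$ of \cite{Gurvits}, valid for strongly log-concave homogeneous polynomials $f$ of degree $n$ in $n$ variables. Lorentzian polynomials are strongly log-concave by \cite[Theorem 2.30]{BH}.

\subsection{Second Moments}
Fix a system, an integer $2\leq\ell\leq n$ and $n-\ell$ probability vectors. Insert these vectors into $q$ and call the remaining $\ell$-linear form $q'$. Let $w$ be a probability vector, let $\ve\in(0,1]$, and let $c$ be centred, with $nw_x\geq\ve$ whenever $c_x\neq0$. Put $y_x=c_x/(nw_x)$, with $0/0=0$. For independent types $J_1,\ldots,J_\ell$ with law $w$, define
$$Q=q'(\delta_{J_1},\ldots,\delta_{J_\ell})\in[0,1],\qquad\alpha'=\E[Q],\qquad Y=\sum_{i}y_{J_i},\qquad V=\sum_{i}y_{J_i}^2.$$

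\begin{lemma}\label{Lmom}
We have $\E[Y^4]\leq4\ve^{-3}|c|^4$, and
\begin{gather}
\E[QY]=\frac\ell n\,q'(c,w^{\ell-1}),\qquad
\E[QY^2]=\E[QV]+\frac{\ell(\ell-1)}{n^2}\,q'(c,c,w^{\ell-2}),\label{Eid}\\
\E[QY]^2\leq4\ve^{-3/2}|c|^2\,\alpha'^{3/2}(1-\alpha'),\label{Efirst}\\
(\ell/n)^2\,q'(c,c,w^{\ell-2})\geq-4\ve^{-3/2}|c|^2\,\alpha'^{3/2},\label{Elow}\\
\E[QY^2]\geq(1-\alpha')\,\E[QV].\label{Espread}
\end{gather}
\end{lemma}
\Proof The identities \eqref{Eid} follow from symmetry and multilinearity. Assume $|c|=1$. Then $\E[Y]=0$, $\E[Y^2]\leq1/\ve$ and $|y_x|\leq1/\ve$. Thus
$$\E[Y^4]\leq\ve^{-2}\E[Y^2]+3\E[Y^2]^2\leq4\ve^{-3}.$$
H\"older's inequality gives $\E[QY]^2\leq2\ve^{-3/2}\alpha'^{3/2}$, which proves \eqref{Efirst} for $\alpha'\leq1/2$. For $\alpha'>1/2$, use $\E[QY]^2\leq\mathrm{Var}[Q]\,\E[Y^2]\leq\alpha'(1-\alpha')/\ve$.

If $\alpha'=1$, then $Q=1$ almost surely, so $q'(c,c,w^{\ell-2})=0$ by \eqref{Eid}, and the last two claims are clear. If $\alpha'<1$, then (L1) and \eqref{Eid} give
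$$(\ell/n)^2\,q'(c,c,w^{\ell-2})\geq-\E[QY]^2/(1-\alpha').$$
With \eqref{Efirst}, this is \eqref{Elow}. With $\E[QY]^2\leq\alpha'\E[QY^2]$ and \eqref{Eid}, it gives $\E[QY^2]\geq\E[QV]-\frac{\alpha'}{1-\alpha'}\E[QY^2]$, which is \eqref{Espread}.\qed

We record two consequences for $\ell=n$. The H\"older estimate in the proof, with $w=u$ and $\ve=1$, gives
\begin{equation}\label{Em}
|m|^2\leq2\alpha^{3/2}.
\end{equation}
The inequality $\E[QY]^2\leq\E[Q]\,\E[QY^2]$ and \eqref{Eid} give
\begin{equation}\label{ECS}
q(c,w^{n-1})^2\leq q(w^n)\Big(\sum_x\frac{c_x^2}{nw_x}\,q(\delta_x,w^{n-1})+\big|q(c,c,w^{n-2})\big|\Big).
\end{equation}
Unless stated otherwise, from now on $J_1,\ldots,J_n$ are independent and uniform, $Q=q(\delta_{J_1},\ldots,\delta_{J_n})$, and $K_j=\#\{i:\,J_i=j\}$. Then $\alpha=\E[Q]$ and $m_j=\E[Q(K_j-1)]$.

\subsection{Proof of Theorem~\ref{T1}(b) and (c)}
\begin{proposition}\label{Pcap}
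If $m=0$, then $\beta\leq\alpha$. If $\alpha\leq1/20$, then
$$\beta\leq\alpha+\kappa(\alpha)\,|m|^2,$$
where $\kappa$ is a universal function with $\kappa\leq3/2$ and $\kappa(\alpha)\to1/2$ as $\alpha\to0$.
\end{proposition}
\Proof We may assume $n\geq2$. By homogeneity, it suffices in (L4) to consider $w_j=e^{tc_j}/n$, where $c$ is a centred unit vector and $t\geq0$. With $Y=\sum_ic_{J_i}$, we therefore need a lower bound, uniform in $c$ and $t$, for
$$\varphi(t)=\E\big[(1-Q)e^{tY}\big].$$
This function is convex, $\varphi(0)=1-\alpha$ and $\varphi'(0)=-\langle m,c\rangle\geq-|m|$. This settles the case $m=0$.

Let $\alpha\leq1/20$ and $v=1-2\sqrt\alpha$. Since $\E[Y^2]=1$ and $\E[Y^4]\leq4$, we have $v_c:=\E[(1-Q)Y^2]\geq v$ and $|\E[(1-Q)Y^3]|\leq2\sqrt{v_c}$. Jensen's inequality for the weight $(1-Q)Y^2/v_c$ yields
$$\varphi''(t)\geq v_c\,e^{-2t/\sqrt{v_c}}\geq v\,e^{-2t/\sqrt v}.$$
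Put $x=2t/\sqrt v$ and $\theta=2|m|v^{-3/2}$. We have $v>0.55$, and by \eqref{Em}, $\theta\leq\theta_\alpha:=2\sqrt2\,\alpha^{3/4}v^{-3/2}<0.74$. Integrating twice and minimizing over $x\geq0$, we get
$$\varphi(t)-(1-\alpha)\geq\frac{v^2}4\big(e^{-x}-1+(1-\theta)x\big)\geq-\frac{v^2}4\sum_{k\geq2}\frac{\theta^k}{k(k-1)}\geq-\frac{|m|^2}v\Big(\frac12+\frac\theta6+\frac{\theta^2}3\Big).$$
So we can take $\kappa(\alpha)=(1/2+\theta_\alpha/6+\theta_\alpha^2/3)/v$, which is less than $0.81/0.55<3/2$.\qed

\noindent\textbf{Proof of Theorem~\ref{T1}(b) and (c). }
Part (b) follows from Proposition~\ref{Pcap} and \eqref{Em}. For (c), consider an i.i.d.\ sample from $\bar P$. By symmetry, the assumption says that the event that the counts lie in $G$ is independent of the first observation. Each $P_j$ is absolutely continuous with respect to $\bar P$. Hence the system \eqref{Esys} has $p(\delta_j,u^{n-1})=1-\alpha$ for all $j$, that is, $m=0$.\qed

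\section{Method 2: Removing Variables}\label{S3}
Removing $j$ produces a system of level $\E[Q\mid K_j=1]$. We call a system \emph{irreducible} if $n\geq2$ and
$$\E[Q\mid K_j=1]>\alpha\qquad\mbox{for all }j.$$
An irreducible system has $\alpha>0$. Throughout this section, $\alpha$ is smaller than a suitable absolute constant. The letter $C$ and the symbol $O$ refer to absolute constants, which in particular do not depend on $n$.

\subsection{Irreducible Systems Are Almost Affine}
We first look at a single type.

\begin{lemma}\label{Lone}
Fix a type $j$ of an irreducible system, and let $q_k=\E[Q\mid K_j=k]$. Then $q_k$ is the sum of an affine function of $k$ and a remainder $\rho_k$ with $\E|\rho_{K_j}|\leq18m_j^2$. Furthermore,
$$|m_j|\leq10\alpha,\qquad q_1=\alpha+O(\alpha^2),\qquad q_0=\alpha-\frac n{n-1}\,m_j+O(\alpha^{3/2}).$$
\end{lemma}
\Proof Write $K=K_j\sim b_{n,1/n}$ and $p_k=1-q_k$. The events $\{K=0\}$ and $\{K=1\}$ have probability at least $1/4$. Thus $q_0,q_1\leq4\alpha$, and $\lambda=\log(p_1/p_0)$ satisfies $|\lambda|\leq5\alpha$. Both
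$$a_k=p_1\big(e^{\lambda(k-1)}-1-\lambda(k-1)\big)\qquad\mbox{and}\qquad r_k=p_1e^{\lambda(k-1)}-p_k$$
are nonnegative, the latter by (L2). We have $\E[a_K]\leq\exp(e^\lambda-1-\lambda)-1\leq\lambda^2$. Irreducibility gives
$$\E[r_K]=\E[a_K]+\alpha-q_1\leq\lambda^2.$$
With $\rho_k=r_k-a_k$, we obtain
\begin{equation}\label{Eaff}
q_k=q_1-p_1\lambda(k-1)+\rho_k,\qquad\E|\rho_K|\leq2\lambda^2.
\end{equation}
In particular $|\rho_k|\leq1+|k-1|$. By H\"older's inequality,
$$\E|(K-1)\rho_K|\leq\big(\E|\rho_K|\big)^{3/4}\big(\E\big[(K-1)^4|\rho_K|\big]\big)^{1/4}\leq C|\lambda|^{3/2}.$$
Therefore $m_j=-(1-1/n)p_1\lambda+O(|\lambda|^{3/2})$, and so $|\lambda|/3\leq|m_j|\leq2|\lambda|$. This gives the bounds for $\E|\rho_K|$ and $|m_j|$. The formula for $q_1$ follows by taking expectations in \eqref{Eaff}, and the one for $q_0$ by putting $k=0$.\qed

We next pass from single types to all directions. By (L1), the second derivative is almost positive semidefinite, so one would like to bound it by its trace. Its diagonal entries, however, are integrals of $\rho$ against a weight that is not bounded uniformly in $n$. We repair this by revealing a small part of the sample.

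For $s\in(0,1/4]$, let $r=\lfloor sn\rfloor$, $\ell=n-r$, $\CF=\sigma(J_1,\ldots,J_r)$ and $\alpha'=\E[Q\mid\CF]$. Then $\ell\geq\max(2,3n/4)$. Since $Q$ is symmetric, its Hoeffding decomposition gives numbers $\sigma_k^2\geq0$ with $\mathrm{Var}[Q]=\sum_{k\geq1}\binom nk\sigma_k^2$ and $\mathrm{Var}[\alpha']=\sum_{k\geq1}\binom rk\sigma_k^2$. As $\binom rk\leq s\binom nk$, we get
\begin{equation}\label{Evar}
\E[\alpha'^2]\leq\alpha(\alpha+s)\qquad\mbox{and hence}\qquad\E[\alpha'^{3/2}]\leq\alpha\sqrt{\alpha+s}.
\end{equation}

\begin{lemma}\label{Lhess}
In an irreducible system, $|q(c,c,u^{n-2})|\leq C\alpha^{11/10}|c|^2$ for all centred $c$.
\end{lemma}
\Proof The lower bound is \eqref{Elow}. For the upper bound, let $|c|=1$, $s=\alpha^{1/5}$ and $q'=q(\delta_{J_1},\ldots,\delta_{J_r},\,\cdot\,)$. We apply Lemma~\ref{Lmom} conditionally on $\CF$, with $w=u$. Let $\nu^\circ$ be the orthogonal projection of $\nu\in\R^n$ onto the centred vectors, and define the quadratic forms
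$$h(\nu)=q'(\nu^\circ,\nu^\circ,u^{\ell-2}),\qquad A(\nu)=h(\nu)+\frac{q'(\nu^\circ,u^{\ell-1})^2}{1-\alpha'}.$$
If $\alpha'=1$, then $h=0$ and we put $A=0$. By (L1), $A$ is positive semidefinite. The form $A-h$ is nonnegative of rank at most one, and by \eqref{Efirst} its trace is at most $C\alpha'^{3/2}$.

Let $I$ be the set of types not occurring among $J_1,\ldots,J_r$, and split $c=c_I+c_{I^c}$ accordingly. Then
\begin{equation}\label{Esplit}
h(c)\leq A(c)\leq2A(c_I)+2A(c_{I^c})\leq2\sum_{j\in I}h(\delta_j)+2h(c_{I^c})+C\alpha'^{3/2}.
\end{equation}
Since $q(c,c,u^{n-2})=\E[h(c)]$, it remains to estimate the expectations of the first two terms on the right.

\textbf{Step 1: Unseen types. } Fix $j$ and put $\chi_i=n\one_{\{J_i=j\}}-1$. Then $h(\delta_j)=\E[Q\chi_{n-1}\chi_n\mid\CF]$. The variable $Q$ is a function of $(K_1,\ldots,K_n)$, and given these counts, the positions of type $j$ form a uniformly distributed subset of size $K_j$. Hence
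$$\E[h(\delta_j);\,j\in I]=\E[Q\,\omega(K_j)],$$
where
$$\omega(k)=\E\big[\one_{\{j\in I\}}\chi_{n-1}\chi_n\mid K_j=k\big]
=\frac{\binom\ell k}{\binom nk}\Big(\frac{n^2k(k-1)}{\ell(\ell-1)}-\frac{2nk}\ell+1\Big).$$
We have $|\omega(k)|\leq C(1+k^2)(1-r/n)^k\leq Cs^{-2}$. For the last inequality, note that $r/n\geq s/2$ if $r\geq1$, and that $k\leq n<1/s$ if $r=0$.

Moreover, $\E[\omega(K_j)]=\E[K_j\,\omega(K_j)]=0$. Indeed, after expanding $K_j=\sum_i\one_{\{J_i=j\}}$, each term contains one of the centred variables $\chi_{n-1},\chi_n$ as an independent factor. So only the remainder $\rho$ of Lemma~\ref{Lone} contributes, and by \eqref{Em},
$$\E\Big[\sum_{j\in I}h(\delta_j)\Big]\leq Cs^{-2}|m|^2\leq Cs^{-2}\alpha^{3/2}.$$

\textbf{Step 2: Revealed types. } Let $\nu$ be a fixed centred unit vector and $Y=\sum_{i>r}\nu_{J_i}$. From $e^y\leq1+y+y^2$ for $|y|\leq1$, we get $\E[e^{\pm Y}]\leq e$. With $L=4\log(1/\alpha)$, it follows that $\E[Y^2;\,|Y|>L]\leq Ce^{-L/2}=C\alpha^2$. By \eqref{Eid},
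$$h(\nu)\leq C\,\E[QY^2\mid\CF]\leq C(L^2\alpha'+\alpha^2).$$
Furthermore,
$$\E[\alpha';\,j\notin I]\leq r\,\E[Q;\,J_1=j]=\frac rn(\alpha+m_j)\leq11s\alpha.$$
Thus $\E[h(c_{I^c})]\leq C\,\E\big[(L^2\alpha'+\alpha^2)|c_{I^c}|^2\big]\leq C(L^2s\alpha+\alpha^2)$.

Inserting both steps and \eqref{Evar} into \eqref{Esplit} gives
$$q(c,c,u^{n-2})\leq C\big(s^{-2}\alpha^{3/2}+L^2s\alpha+\alpha^2+\alpha\sqrt s\big)\leq C\alpha^{11/10}.$$
This completes the proof.\qed

The next lemma shows that the second derivative stays small when a bounded amount of the total weight $nu$ is moved.

\begin{lemma}\label{Lmove}
Fix $R\geq1$ and $\ve\in(0,1]$. The following estimates hold as $\alpha\to0$, uniformly over irreducible systems, probability vectors $w$ with $nw_x\leq1+R/n$ for all $x$, and centred vectors $c$.
\begin{itemize}
\item[(i)] If $nw_x\geq\ve$ whenever $c_x\neq0$, then $q(c,c,w^{n-2})=o(\alpha)|c|^2$.
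\item[(ii)] If $nw_x\geq\ve$ for all $x$, then
$$q(c,w^{n-1})=\langle m,c\rangle+o(\alpha)|c|\qquad\mbox{and}\qquad q(w^n)=\alpha+n\langle m,w\rangle+o(\alpha).$$
\end{itemize}
\end{lemma}
\Proof (i) Let $|c|=1$ and $\gamma=1/(1+R/n)$. Then $u=\gamma w+(1-\gamma)\bar w$ for a probability vector $\bar w$. Put
$$\alpha_k=q(\bar w^k,w^{n-k}),\qquad h_k=q(c,c,\bar w^k,w^{n-2-k}),$$
and let $\pi_k=b_{n,1-\gamma}(\{k\})$ and $\tilde\pi_k=b_{n-2,1-\gamma}(\{k\})$. (In this proof, $\alpha_k$ with $k=0$ is unrelated to the constant of Theorem~\ref{T1}.) By multilinearity,
\begin{equation}\label{Emix}
\sum_k\tilde\pi_kh_k=q(c,c,u^{n-2}),\qquad\sum_k\pi_k\alpha_k=\alpha,
\end{equation}
and, using Lemma~\ref{Lone},
$$\sum_kk\,\pi_k\alpha_k=n(1-\gamma)\,q(\bar w,u^{n-1})\leq11R\alpha.$$
For $k\leq n$ we have $\pi_k=\binom nk(R/n)^k\gamma^n\geq k^{-k}e^{-R}$, and hence $\alpha_k\leq k^ke^R\alpha$. So for every $N\in\N$,
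$$\sum_k\pi_k\alpha_k^{3/2}\leq\alpha\,(N^Ne^R\alpha)^{1/2}+11R\alpha/N.$$
This sum is therefore $o(\alpha)$. Since $\tilde\pi_k\leq(1+R)^2(1-k/n)^2\pi_k$, inequality \eqref{Elow} with $\ell=n-k$ shows that
$$\tilde\pi_kh_k\geq-4(1+R)^2\ve^{-3/2}\,\pi_k\alpha_k^{3/2}.$$
Hence the negative terms of the first sum in \eqref{Emix} add up to $o(\alpha)$. By Lemma~\ref{Lhess}, the whole sum is $o(\alpha)$. Consequently $\tilde\pi_0h_0=o(\alpha)$, and $\tilde\pi_0\geq e^{-R}$ gives (i).

(ii) Every $w_t=u+t(w-u)$, $0\leq t\leq1$, satisfies the same assumptions as $w$. The centred vector $\nu=n(w-u)$ has positive part of mass at most $R$, so $|\nu|\leq2R$. By (i) and polarization,
$$\frac d{dt}\,q(c,w_t^{n-1})=\frac{n-1}n\,q(c,\nu,w_t^{n-2})=o(\alpha)|c|.$$
This proves the first claim for every $w_t$. For the second, integrate $\frac d{dt}q(w_t^n)=q(\nu,w_t^{n-1})=\langle m,\nu\rangle+o(\alpha)$.\qed

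\subsection{A Large Gradient Comes from a Single Type}
\begin{proposition}\label{Psingle}
Consider a sequence of irreducible systems with $\alpha\to0$, and put $\xi=m/\alpha$. If $|\xi|^2\geq1-1/n-o(1)$, then $\max_j\xi_j\geq1-1/n-o(1)$.
\end{proposition}
\Proof By Lemma~\ref{Lone}, $|\xi_j|\leq10$. Passing to subsequences, we may assume that $\max_j\xi_j$ converges to some $\xi^*\geq0$, and that $n$ is either constant or tends to infinity.

\emph{Case 1: $n$ is constant.}\quad Apply Lemma~\ref{Lmove}(ii) with $R=n^2$ to $w=(1-\ve)\delta_j+\ve u$. Since $q(w^n)\geq0$, we get $1+(1-\ve)n\xi_j\geq-o(1)$ for every $\ve>0$. Hence every limit point of $\xi+u$ is a probability vector. Since $|\xi+u|^2=|\xi|^2+1/n\geq1-o(1)$, it is a point mass. The claim follows.

\smallskip
In the remaining cases $n\to\infty$. By \eqref{ECS} with $w=u$ and Lemma~\ref{Lhess},
\begin{equation}\label{Exi}
|\xi|^2\leq1+\sum_xc_x^2\,\xi_x+o(1),\qquad\mbox{where }c=\xi/|\xi|.
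\end{equation}
In particular, $|\xi|$ is bounded.

\emph{Case 2: $n\to\infty$ and $\xi^*>0$.}\quad Fix $0<\ve<\min(\xi^*,1/2)$. The set $D=\{j:\,\xi_j\geq\ve\}$ has bounded size. Along a subsequence, $\sum_{j\in D}\xi_j$ converges to some $M_\ve\geq\xi^*$. Let $w$ be the probability vector that equals $\ve/n$ on $D$ and is constant outside $D$. Outside $D$ we have $1\leq nw_x\leq1+R/n$ for a fixed $R$. Put $\zeta=1-(1-\ve)M_\ve$. Lemma~\ref{Lmove}(ii) gives
$$q(w^n)=\alpha(\zeta+o(1)),$$
so that $\zeta\in[0,1]$. Applied to the centred vectors $\delta_x-w$, it also gives, uniformly in $x$,
$$q(\delta_x,w^{n-1})=\alpha(\zeta+\xi_x+o(1)).$$
Let $\tilde c$ be the orthogonal projection of $\xi$ onto the centred vectors that vanish on $D$. Then
$$\langle\xi,\tilde c\rangle=|\tilde c|^2=\sum_{x\notin D}\xi_x^2+o(1),$$
and we may assume that this converges to some $\tau\geq0$. Apply \eqref{ECS} to $\tilde c$ and $w$, and use both parts of Lemma~\ref{Lmove}. This gives $\tau^2\leq\zeta(\zeta+\ve)\tau$, and hence $\tau\leq\zeta^2+\ve$. Since $\sum_{j\in D}\xi_j^2\leq\xi^*M_\ve+o(1)$, the assumption on $|\xi|$ yields
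$$1\leq\xi^*M_\ve+\big(1-(1-\ve)M_\ve\big)^2+\ve,\qquad\xi^*\leq M_\ve\leq\frac1{1-\ve}.$$
Let $M\in[\xi^*,1]$ be a limit point of $M_\ve$ as $\ve\to0$. Then $1\leq\xi^*M+(1-M)^2$, that is, $\xi^*\geq2-M\geq1$. This is the claim.

\emph{Case 3: $n\to\infty$ and $\xi^*=0$.}\quad We show that this case cannot occur. By \eqref{Exi}, we have $|\xi|\to1$ and $\sum_xc_x^2\xi_x\to0$. Since $\max_x\xi_x\to0$, also $\sum_xc_x^2|\xi_x|\to0$. As $\xi=|\xi|c$, it follows that $\max_x|c_x|\to0$.

Let $\P^*$ be the probability measure with density $Q/\alpha$, and let $Y=\sum_ic_{J_i}$ and $V=\sum_ic_{J_i}^2$. By \eqref{Eid} and Lemma~\ref{Lhess},
$$\E^*[Y]=|\xi|\to1,\qquad\E^*[Y^2]=1+\sum_xc_x^2\xi_x+o(1)\to1.$$
Thus $\E^*[(Y-1)^2]\to0$. The same second moment identity, applied to the centred vector $(c_x^2-1/n)_x$, whose norm tends to zero, gives $\E^*[(V-1)^2]\to0$. We now show that this concentration of $Y$ contradicts \eqref{Espread}.

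Take $s=10^{-4}$, and let $r$, $\CF$ and $\alpha'$ be as before \eqref{Evar}. Put
$$Y_1=\sum_{i\leq r}c_{J_i},\qquad Y_2=Y-Y_1,\qquad V_2=\sum_{i>r}c_{J_i}^2.$$
Under $\P^*$ and given the counts, $c_{J_1},\ldots,c_{J_r}$ is a sample without replacement from $n$ numbers. In probability, the sum of these $n$ numbers and the sum of their squares tend to $1$, and their maximal modulus tends to $0$. By the central limit theorem for such samples \cite{Hajek}, $Y_1$ converges in law to the normal distribution with mean $s$ and variance $s(1-s)$. Furthermore, $V_2\to1-s$ in probability, since its conditional mean is $(1-r/n)V$ and its conditional variance is at most $V\max_xc_x^2$. By \eqref{Evar},
$$\P^*[\alpha'>0.01]\leq100\,\E[\alpha'^2]/\alpha\leq0.01+o(1).$$
The limit law of $Y_1$ gives mass more than $0.15$ to $[0.01,1]$. Hence the event
$$H=\{\alpha'\leq0.01,\ 0.01\leq Y_1\leq1\}\in\CF$$
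satisfies $\liminf\P^*[H]>0$. Apply \eqref{Espread} conditionally on $\CF$ and integrate over $H$. This gives
$$\E^*[Y_2^2;H]\geq0.99\,\E^*[V_2;H]\geq0.99\,(1-s)\,\P^*[H]-o(1).$$
On the other hand, $Y_2=(1-Y_1)+(Y-1)$, and so $\E^*[Y_2^2;H]\leq0.99^2\,\P^*[H]+o(1)$. Since $1-s>0.99$, this is a contradiction.\qed

\subsection{Proof of Theorem~\ref{T1}(a)}
Assume that there is a sequence of systems with $\alpha\to0$ and $\beta>\Psi_n(\alpha)$.

\textbf{Step 1: Reduction. } If $n\geq2$ and the system is not irreducible, then we can remove a type without increasing $\alpha$ or changing $\beta$. Since $\Psi_n(\alpha)$ increases in $n$ and in $\alpha$, the result is again a counterexample. There is no counterexample of size one, where $\beta=\alpha$. Hence we may assume that all systems in the sequence are irreducible.

By \eqref{EPsi} and Proposition~\ref{Pcap}, we have $|m|^2\geq(1-1/n-o(1))\alpha^2$. By Proposition~\ref{Psingle}, after relabelling, $m_1\geq(1-1/n-o(1))\alpha$. Let $w$ be the uniform distribution on $\{2,\ldots,n\}$, and put $p_k=p(\delta_1^k,w^{n-k})$ and $q_k=1-p_k$. Lemma~\ref{Lone} shows that
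\begin{equation}\label{Eq01}
q_0=o(\alpha)\qquad\mbox{and}\qquad q_1=\alpha+o(\alpha).
\end{equation}
In particular, $z=p_1/p_0\leq1$. By (L2), the number $\sigma=p_1^2/p_0-p_2$ is nonnegative. In the extremal example both $q_0$ and $\sigma$ vanish. We bound $\Psi_n(\alpha)$ from below and $\beta$ from above in terms of these two quantities.

\textbf{Step 2: Lower bound for $\Psi_n(\alpha)$. } By (L2), $p_k\leq p_0z^k$ for all $k$. Moreover, $p_2=p_0z^2-\sigma$ and $\P[K_1=2]\geq1/6$. Hence
$$1-\alpha=\E[p_{K_1}]\leq p_0\Big(1-\frac{1-z}n\Big)^n-\frac\sigma6.$$
Using $\Psi_n'\geq1$ and then $p_0^{1/n-1}\geq1+q_0/2$, we get
\begin{align*}
\Psi_n(\alpha)&\geq n\big(1-p_0^{1/n}\big)+p_0^{1/n}(1-z)+\sigma/6\\
&\geq q_0+p_0^{1/n-1}(q_1-q_0)+\sigma/6\\
&\geq q_1+q_0(q_1-q_0)/2+\sigma/6.
\end{align*}
By \eqref{Eq01}, we eventually have
\begin{equation}\label{Elower}
\Psi_n(\alpha)\geq q_1+\frac{\alpha q_0}3+\frac\sigma6.
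\end{equation}

\textbf{Step 3: Upper bound for $\beta$. } If $n=2$, then $\beta=q_1$, which contradicts \eqref{Elower}. So let $n\geq3$. Removing type $1$ gives a system of level $q_1$. Denote its gradient by $m'$. By Proposition~\ref{Pcap},
\begin{equation}\label{Eupper}
\beta\leq q_1+\tfrac32|m'|^2.
\end{equation}
Let $c$ range over the centred unit vectors with $c_1=0$. Lemma~\ref{Lmove}(i), with $R=2$ and $\ve=1$, gives $q(c,c,w^{n-2})=o(\alpha)$ uniformly in $c$. Let $F$ be the maximum of $q(c,w^{n-1})$. This is the norm of the centred vector $(q(\delta_x,w^{n-1})-q_0)_{x\geq2}$, so $q(\delta_x,w^{n-1})\leq q_0+F$ for $x\geq2$. By \eqref{ECS},
$$F^2\leq q_0\big(q_0+F+o(\alpha)\big).$$
Since $q_0F\leq(q_0^2+F^2)/2$, it follows from \eqref{Eq01} that
$$F^2\leq q_0\big(3q_0+o(\alpha)\big)=o(1)\,\alpha q_0.$$

Let $g=p(\,\cdot\,,\,\cdot\,,w^{n-2})$. By (L1), the bilinear form
$$B(\nu,\nu')=g(\nu,w)\,g(\nu',w)/p_0-g(\nu,\nu')$$
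is positive semidefinite. We compute
\begin{align*}
B(\delta_1,\delta_1)&=\sigma,\\
B(c,c)&=q(c,w^{n-1})^2/p_0+q(c,c,w^{n-2})=o(1),\\
B(\delta_1,c)&=\langle m',c\rangle-z\,q(c,w^{n-1}).
\end{align*}
The Cauchy--Schwarz inequality for $B$ gives $|m'|\leq F+o(1)\sqrt\sigma$. Hence, by \eqref{Eupper},
$$\beta\leq q_1+o(1)\,(\alpha q_0+\sigma).$$
Together with \eqref{Elower}, this shows that eventually $\beta\leq\Psi_n(\alpha)$, contrary to our assumption.\qed

\section{Bands and Symmetric Statistics}\label{S4}
\subsection{The Examples}
\begin{lemma}\label{Lex}
The sets (i)--(iv) of Section~\ref{S1.2} are M-convex if they are nonempty.
\end{lemma}
\Proof For boxes, any $j$ with $k_j<k_j'$ will do. The set in (iii) is the Minkowski sum of the indicator vectors of the independent sets of size $r$ and the set of all count vectors with total $n-r$. Both summands are M-convex, and Minkowski sums of M-convex sets are M-convex \cite[Chapter 4]{Murota}.

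The sets in (i) and (iv) consist of the vectors $k\in\Delta$ that can be written as $k_i=S_i-S_{i-1}$ with integers $S_0,\ldots,S_d$ satisfying $l_i\leq S_i\leq r_i$ for $1\leq i\leq d$. For (i), take $l_d=r_d=n$. For (iv), take $l_i=i$ and $r_i=i+r$.

Let $S$ and $S'$ represent $k$ and $k'$, and put $D=S-S'$. As $D_0=D_d$, we can read indices modulo $d$. Note that $k_j<k_j'$ if and only if $D_j<D_{j-1}$. Assume $k_i>k_i'$. Then $D_i>D_{i-1}$, so $D_i>0$ or $D_{i-1}<0$. If $D_i>0$, let $j$ be the first index after $i$ with $D_j<D_{j-1}$, and decrease $S_i,\ldots,S_{j-1}$ by one. If $D_{i-1}<0$, let $j$ be the last such index before $i$, and increase $S_j,\ldots,S_{i-1}$ by one. In both cases the new sequence lies coordinatewise between $S$ and $S'$, and it represents $k-e_i+e_j$.\qed

\subsection{Proof of Corollary~\ref{C2}}
Take as cells the endpoints of the intervals and the open gaps they leave in $\R$, in increasing order. The condition $X_{(i)}\in I_i$ says that at most $i-1$ observations lie to the left of $I_i$ and at most $n-i$ lie to its right. These conditions define a band, so Theorem~\ref{T1} applies by Lemma~\ref{Lex}.

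The event $\sup_x|F_n(x)-\bar F(x)|\leq t$ has this form, with
$$I_i=\big\{x:\ \bar F(x)\geq i/n-t,\ \ \bar F(x-)\leq(i-1)/n+t\big\}.$$
Massart's inequality \cite{Massart} states that $\alpha\leq2e^{-2nt^2}$ in this case. This gives \eqref{EDKW}.\qed

\subsection{Proof of Corollary~\ref{C3}}
Let $G=\{T\leq t\}$ be nonempty. The law $M_{n,\bar P}(\,\cdot\mid G)$ is invariant under a transitive group, so its mean is $n\bar P$. Theorem~\ref{T1}(c) gives $MC_{P_1,\ldots,P_n}(G)\geq M_{n,\bar P}(G)$. As $t$ is arbitrary, this is the asserted ordering.\qed

Finally, we check the examples listed after Corollary~\ref{C3}. The sublevel sets of the maximal load are boxes. Those of the number of empty boxes and of the number of components are rank conditions, for the free matroid and the graphic matroid of a complete graph, respectively. For the Kuiper statistic, sort the variables $\bar F(X_i)$ into the $n$ cells $((j-1)/n,j/n]$. The average law is then uniform, and almost surely $\lfloor nD^+\rfloor+\lfloor nD^-\rfloor$ equals the range in (iv). This range is invariant under cyclic shifts of the cells.

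\end{document}
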